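# BÄCKLUND TRANSFORMATION AND INSTANTONS FOR THE EXCEPTIONAL GAUGE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real Bäcklund transformation of the self-dual Yang–Mills equations and integrate it in closed form for $G_2,F_4,E_6,E_7,E_8$. This gives explicit irreducible instantons for these groups in every charge in which such instantons exist.

---

**1.** This paper concerns the most general entry in Leznov's list of Bäcklund transformations [1], the one attached to the maximal root of the gauge algebra of the self-dual equations. We construct a real, algebraic version of it which contains an arbitrary harmonic function. For the exceptional algebras we integrate its iterations by a single formula, (9) below. The action density of the resulting field is

$$|F|^2=-\Delta\Delta\ln(\varphi\det X-1),$$

where $\varphi$ is a harmonic function and $X$ is a harmonic function with values in a cubic Jordan algebra. Sums of poles give smooth instantons with full holonomy, of every charge $k\ge2$ for $G_2$ and every charge $k\ge3$ for $F_4,E_6,E_7,E_8$. By Atiyah, Hitchin and Singer [6, §8], irreducible instantons exist in exactly these charges.

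The transformation of [1] is complex and requires quadratures. Its iterations were integrated in [1, 2] for $A_1$, and [2] gives the change of the charge density for every algebra. In [3] Leznov combined two such transformations into a real one, recovered the one-instanton, and asked whether multi-instantons can be reached in this way. For classical groups all instantons are given by the ADHM construction [5], which was recently recast for $SU(r)$ as a Darboux transformation [4]. For exceptional groups we know of no counterpart. The constructions known to us either embed a classical subgroup or impose a continuous symmetry [7, 8], and the existence proof in [6] gives no formula.

We use several earlier ideas. For $A_1$, formula (3) is the ansatz of Corrigan, Fairlie, 't Hooft and Wilczek [9]. Its matrix version for $SU(2N)$ comes from commuting ADHM matrices; see [11]. Ivanova and Popov [10] substituted one harmonic function into a solution of Nahm's equations, and (9) is a several-variable substitution of that kind. Density formulas of the type $\Delta\Delta\ln\tau$ appear in [9, 12, 2].

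**2.** We first fix the form of the equations and the decomposition of the algebra.

Write $x=x^0+\sum x^ae_a\in\mathbb H$ and $e_0=1$. The complex unit $i$ commutes with the quaternions, and $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. With a suitable orientation, self-duality of $\nabla=d+A$ means

$$F_{0a}+F_{bc}=0. \tag{1}$$

The Hodge star will refer to $dx^0dx^1dx^2dx^3$, so that (1) reads $*F=-F$.

Define complex structures on one-forms by $I_a\,dx=-e_a\,dx$. Then $I_1I_2=I_3$. Put

$$P=\tfrac12(1-iI_1),\qquad \bar\partial_A=P\nabla,\qquad \alpha_\chi=PI_2\,d\chi .$$

We have $PI_1=iP$ and $PI_3=iPI_2$. In the coordinates $y=x^0+ix^1$, $z=x^2+ix^3$ one finds $\alpha_\chi=\chi_y\,d\bar z-\chi_z\,d\bar y$. Hence $\bar\partial\alpha_\chi=0$ exactly when $\chi$ is harmonic.

A real connection is determined by $\bar\partial_A$. The condition $\bar\partial_A^2=0$ is (1) for $a=2,3$. The remaining equation is obtained by rotating the index $a$ about the third axis.

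Let $\mathfrak g$ be the algebra of a compact simple group $G$. A *maximal-root triple* is a triple $\sigma_a\in\mathfrak g$ with $[\sigma_a,\sigma_b]=\sigma_c$ such that $E=\sigma_2+i\sigma_3$ lies in the orbit $\mathcal O\subset\mathfrak g_{\mathbb C}$ of the maximal root vector. Every element of $\mathcal O$ is a positive multiple of such an $E$. Put $j=i\sigma_1$, so that $[j,E]=E$. Following [13], write

$$\mathfrak g=\mathfrak s\oplus\mathfrak h\oplus\mathfrak m,$$

where $\mathfrak s$ is spanned by the $\sigma_a$ and $\mathfrak h$ is its centralizer. The quaternions act on $\mathfrak m$ by $e_a=2\,\mathrm{ad}\,\sigma_a$.

We normalize the invariant form by $|\sigma_a|=1$ and put $|F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2$. An *instanton* is a smooth solution on $S^4$. Its charge is $k=(16\pi^2)^{-1}\int|F|^2$. It is *irreducible* if its holonomy algebra is $\mathfrak g$.

**3.** We now give the system, the transformation and its solution.

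*1. The self-dual system for an arbitrary simple algebra.*

A *marking* of $A$ is a triple of $\mathfrak g$-valued functions $T_a$ with two properties. First, $\rho T_a$ is a maximal-root triple at each point, for some function $\rho>0$. Second, there is a $\mathfrak g$-valued one-form $\theta$ with

$$\nabla T_a=I_a\theta. \tag{2}$$

Choose a local gauge in which $\sigma_a=\rho T_a$ is constant, and put $w=d\ln\rho$. Then (2) becomes $[A,\sigma_a]-w\sigma_a=\rho I_a\theta$. Its $\mathfrak s$-component gives $A^{\mathfrak s}=\sum I_aw\,\sigma_a$.

The $\mathfrak m$-component says that $I_ae_aA^{\mathfrak m}$ is independent of $a$. The operators $I_ae_a$ are commuting involutions, and the product of two is the third. So each fixes $A^{\mathfrak m}$, which means $A^{\mathfrak m}_a=e_aA^{\mathfrak m}_0$. The marked fields are therefore

$$A=\sum_a I_a\,d\ln\rho\;\sigma_a+A^{\mathfrak h}+\rho^{-1/2}\,dx\,\psi, \tag{3}$$

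where $\psi$ takes values in $\mathfrak m$. Let $D=d+A^{\mathfrak h}$.

**Theorem 1.** *The field (3) solves (1) if and only if $A^{\mathfrak h}$ solves (1) and*

$$\sum_\mu e_\mu D_\mu\psi=0,\qquad \Delta\rho=-|\psi|^2. \tag{4}$$

*In that case $|F|^2=|F(A^{\mathfrak h})|^2-\Delta\Delta\ln\rho$.*

*Proof.* Put $\xi=\rho^{-1/2}\psi$ and $W=\Delta\rho/\rho=\Delta\ln\rho+|w|^2$. We treat the three components of $F$ in turn.

For $Z\in\mathfrak h$ we have $\langle[e_\mu\xi,e_\nu\xi],Z\rangle=\langle e_\mu[Z,\xi],e_\nu\xi\rangle$. The $(0a)$ and $(bc)$ entries of this form cancel. So the $\mathfrak h$-component of (1) is the equation for $A^{\mathfrak h}$.

The $\sigma_a$-component of $F$ is

$$dI_aw+I_bw\wedge I_cw+\tfrac12|\xi|^2(dx^0\wedge dx^a+dx^b\wedge dx^c).$$

It has type $(1,1)$ for $I_a$. Only the equation with index $a$ remains, and it reads $W+|\xi|^2=0$.

Identify $w$ with the quaternion $\sum w_\mu e_\mu$. Then $A^{\mathfrak s}_\mu$ acts on $\mathfrak m$ as $S_\mu=\frac12\mathrm{Im}(e_\mu\bar w)$, and

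$$F^{\mathfrak m}_{\mu\nu}=e_\nu D_\mu\xi-e_\mu D_\nu\xi+R_{\mu\nu}\xi,\qquad R_{\mu\nu}=S_\mu e_\nu-S_\nu e_\mu .$$

Multiplying out gives $R_{0a}+R_{bc}=\frac12e_aw$ and $\sum e_aR_{0a}=\frac32\bar w$. Thus

$$F^{\mathfrak m}_{0a}+F^{\mathfrak m}_{bc}=e_a\Big(\sum e_\mu D_\mu\xi+\tfrac12w\xi\Big)=\rho^{-1/2}e_a\sum e_\mu D_\mu\psi .$$

This proves the first assertion.

For the second, the Chern–Simons formula gives

$$\langle F\wedge F\rangle=\langle F(A^{\mathfrak h})\wedge F(A^{\mathfrak h})\rangle+d\big(C+\langle A^{\mathfrak m}\wedge F^{\mathfrak m}\rangle\big),$$

$$C=\sum I_aw\wedge dI_aw+2I_1w\wedge I_2w\wedge I_3w=*(2Ww-d|w|^2).$$

Since $*F=-F$, we have $\langle A^{\mathfrak m}\wedge F^{\mathfrak m}\rangle=*\sum\langle e_\mu\xi,F^{\mathfrak m}_{\mu\nu}\rangle dx^\nu$. By (4), the coefficient of $dx^0$ is

$$\Big\langle\xi,\sum e_aF^{\mathfrak m}_{0a}\Big\rangle=\big\langle\xi,-2D_0\xi+(\tfrac12w+\tfrac32\bar w)\xi\big\rangle=\partial_0W-2Ww_0 .$$

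The rotations $x\mapsto xq$, $|q|=1$, commute with the $I_a$, so the same formula holds in every direction. Hence $C+\langle A^{\mathfrak m}\wedge F^{\mathfrak m}\rangle=*d\Delta\ln\rho$. Finally, $\langle F\wedge F\rangle=-|F|^2d^4x$. ∎

*2. The Bäcklund transformation.*

Let $\chi$ be harmonic with $\rho+\chi>0$. By Theorem 1, the map

$$\mathcal B_\chi:\ (A^{\mathfrak h},\psi,\rho)\mapsto(A^{\mathfrak h},\psi,\rho+\chi)$$

takes real marked solutions to real marked solutions. It does not depend on the gauge chosen in (3), since the residual gauge group centralizes $\mathfrak s$. It changes the density by

$$|F(\mathcal B_\chi A)|^2=|F(A)|^2-\Delta\Delta\ln(1+\chi/\rho). \tag{5}$$

From (3) we have $PA=j\,\bar\partial\ln\rho+\rho^{-1}\alpha_\rho E+PA^{\mathfrak h}+PA^{\mathfrak m}$, and $[j,PA^{\mathfrak m}]=\frac12PA^{\mathfrak m}$. Comparing terms, with $r=\rho/(\rho+\chi)$, gives

$$\bar\partial_{\mathcal B_\chi A}=r^{j}\big(\bar\partial_A+\alpha_\chi(T_2+iT_3)\big)r^{-j}. \tag{6}$$

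For constant $\chi\ne0$, a further complex gauge transformation $r^j$ brings $\mathcal B_\chi A$ to

$$A+PI_2\nabla\big(X_M^+/f_-\big),\qquad X_M^+=T_2+iT_3,\quad f_-=\rho^{-1}+\chi^{-1}.$$

After interchanging barred and unbarred variables, this is the transformation of [1, §3, item 9]. On marked solutions we have thus replaced an integration constant of that transformation by a harmonic function.

*3. The exceptional algebras.*

Let $\mathfrak g=\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$. Let $\mathcal J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb O$ respectively, and $\mathcal J_0$ its traceless part. Write $L_y$ for multiplication by $y\in\mathcal J$, and $U(y)=2L_y^2-L_{y^2}$. A *frame* is a triple of orthogonal primitive idempotents $c_1,c_2,c_3$. Every element is diagonal in some frame [15].

We use the following standard facts [14].

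* The algebra $\mathfrak h$ is simple and equals $\mathrm{Der}\,\mathcal J\oplus\sigma_1(\mathcal J)\oplus\sigma_2(\mathcal J)\oplus\sigma_3(\mathcal J)$. The brackets are $[\sigma_a(y),\sigma_b(z)]=\sigma_c(y\circ z)$ and $[\sigma_a(y),\sigma_a(z)]=-[L_y,L_z]$. For a primitive idempotent $p$, the triple $\sigma_a(p)$ is a maximal-root triple.
* We have $\mathfrak m_{\mathbb C}=\mathbb C^2\otimes V$, with $V$ an irreducible symplectic $\mathfrak h$-module. Let $\mathfrak s'$ be the span of the $\sigma_a(1)$. Under $\mathfrak s'\oplus\mathrm{Der}\,\mathcal J$ one has $V=S^3\mathbb C^2\oplus(\mathbb C^2\otimes\mathcal J_0)$.
* Each frame determines a subalgebra $\mathfrak{so}(8)$, spanned by the $\sigma_a$, the $\sigma_a(c_i)$ and a subspace $(\mathbb C^2)^{\otimes4}\subset\mathfrak m_{\mathbb C}$. Here $\sigma_a$ acts on factor $0$ and $\sigma_a(c_i)$ on factor $i$. The symmetric tensors in factors $1,2,3$ form the above $S^3\mathbb C^2$.
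* The spaces $\mathfrak s$, $\mathfrak s'$ and the real part of $\mathbb C^2\otimes S^3\mathbb C^2$ form $\mathfrak g_2$.

Put $j(y)=i\sigma_1(y)$ and $E(y)=\sigma_2(y)+i\sigma_3(y)$. Let $\uparrow,\downarrow\in\mathbb C^2$ have $j$-weights $\pm\frac12$, and let $\varepsilon=\uparrow\downarrow-\downarrow\uparrow$. Let $B=\beta\uparrow\uparrow+\beta'\downarrow\downarrow$ be a nonzero symmetric tensor annihilated by $\sigma_3$. With subscripts denoting tensor factors, define

$$\zeta=\varepsilon_{01}B_{23}+\varepsilon_{02}B_{13}+\varepsilon_{03}B_{12},\qquad
\eta(y)=\tfrac12\Big(\tfrac14\mathrm{tr}\,y+\sum_a\mathrm{ad}\,\sigma_a\,\mathrm{ad}\,\sigma_a(y)\Big)\zeta .$$

The vector $\zeta$ lies in $\mathbb C^2\otimes S^3\mathbb C^2$, so it does not depend on the frame. For $y=c_1$ the operator in parentheses antisymmetrizes factors $0$ and $1$. Hence, in every frame,

$$\eta(c_1)=\varepsilon_{01}B_{23}. \tag{7}$$

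Scale $B$ so that $\zeta$ is real and $|\eta(c_1)|^2=2$. Then $\eta:\mathcal J\to\mathfrak m$ is a fixed linear map commuting with $\mathrm{Der}\,\mathcal J$.

**Lemma.** *The element*

$$b=2\uparrow\otimes\big(\beta'\downarrow\downarrow\downarrow+\beta(\downarrow\uparrow\uparrow+\uparrow\downarrow\uparrow+\uparrow\uparrow\downarrow)\big)$$

*commutes with $\mathrm{Der}\,\mathcal J$, and for all $y\in\mathcal J$*

$$\begin{aligned}
\tfrac12(\mathrm{tr}\,y)\,b+[b,j(y)]&=(1+ie_1)\eta(y), & [b,[b,j(y)]]&=0,\\
[b,E(y)]&=(e_2+ie_3)\eta(y), & [b,[b,E(y)]]&=2(\mathrm{tr}\,y)E .
\end{aligned} \tag{8}$$

*Proof.* The element $b$ lies in $\mathbb C^2\otimes S^3\mathbb C^2$, so it commutes with $\mathrm{Der}\,\mathcal J$ and is independent of the frame. By linearity it suffices to take $y=c_1$. Write $\eta=\eta(c_1)$, and write adjoint actions on $\mathfrak m_{\mathbb C}$ as products.

The operator $\frac12-j(c_1)$ projects onto $\downarrow$ in factor $1$, and $\frac12(1+ie_1)$ projects onto $\uparrow$ in factor $0$. So both sides of the upper left identity equal $b'=2\uparrow\downarrow B$.

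By (7), $E(c_1)\eta=-E\eta$. Therefore $[b,E(c_1)]=-E(c_1)b'=2E\eta=(e_2+ie_3)\eta$.

The bracket of two elements of $\uparrow\otimes V$ is a multiple of $E$, proportional to their symplectic product. Now $[b,[b,j(c_1)]]=[b-b',b']$. This vanishes because $\uparrow\downarrow+\downarrow\uparrow$ is orthogonal to $B$.

Finally, $-2\bar EE=1-ie_1$ on $\mathfrak m_{\mathbb C}$, so

$$\langle[b,2E\eta],\bar E\rangle=\langle b,(1-ie_1)\eta\rangle=\langle b',(1-ie_1)\eta\rangle=2|\eta|^2=4 .$$

Since $\langle E,\bar E\rangle=2$, the last identity follows. ∎

*4. Integration of the transformation.*

Let $\Omega$ be the set of pairs $t=(X,\varphi)\in\mathcal J\oplus\mathbb R$ with $X$ positive definite and $\tau=\varphi N-1>0$, where $N=\det X$. Put

$$\rho=\varphi-\frac1N,\qquad u=U(X^{-1/2})\,dX,\qquad \omega=U(X^{-1/2})\,dU(X^{1/2})-L_u .$$

The form $\omega$ takes values in $\mathrm{Der}\,\mathcal J\oplus L(\mathcal J)$ and annihilates $1$. It is therefore $\mathrm{Der}\,\mathcal J$-valued. Also $\mathrm{tr}\,u=d\ln N$. For a map $t$ from a domain of $\mathbb R^4$ to $\Omega$, define

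$$\boxed{A[t]=\omega+\frac{\eta(u)}{\sqrt\tau}+\sum_aI_a\Big(\sigma_a\,d\ln\rho+\sigma_a(u)+\frac{e_a\eta(u)}{\sqrt\tau}\Big)} \tag{9}$$

If $X$ is a scalar function times $1$, this field takes values in $\mathfrak g_2$.

**Theorem 2.** *Let $t$ be harmonic.*

*(a) The field $A[t]$ solves (1).*

*(b) Let $v=(0,1)$, or $v=(p,0)$ with $p$ a primitive idempotent. Then $A[t]$ has a marking with function $\rho_v=\tau/\partial_v\tau$. For this marking $\mathcal B_\chi A[t]$ is gauge equivalent to $A[t+\chi v]$, whenever $t+\chi v\in\Omega$.*

*(c) The action density is $|F|^2=-\Delta\Delta\ln\tau$.*

A constant $t$ gives $A=0$. So these transformations commute up to gauge, and (9) is the result of any sequence of them applied to the vacuum within $\Omega$.

*Proof.* (a) Write (9) as $\Theta(dt)+\sum I_aT_a(dt)$, where $\Theta$ and $T_a$ are $\mathfrak g$-valued one-forms on $\Omega$. Define $g:\Omega\to G_{\mathbb C}$ by

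$$g=\rho^{-j}\exp(N^{-1/2}b)\,g_X,\qquad g_X=\exp(-j(\ln X)).$$

The algebra $\mathrm{Der}\,\mathcal J\oplus j(\mathcal J)$ acts faithfully on $E(\mathcal J)$, with $j(y)$ acting as $L_y$. Thus $g_X$ acts as $U(X^{-1/2})$, and $-dg_X\,g_X^{-1}=\omega+j(u)$.

The factor $\rho^{-j}$ multiplies $\uparrow\otimes V$ by $\rho^{-1/2}$ and $E$ by $\rho^{-1}$. Moreover $(\mathrm{ad}\,b)^3\mathfrak h=0$ and $\rho N=\tau$. The two lines of (8) now give, for $v=(y,v_0)$,

$$-dg\,g^{-1}=\Theta+iT_1,\qquad \mathrm{Ad}(g)\big(E(y)+v_0E\big)=T_2(v)+iT_3(v). \tag{10}$$

Since $PA=(\Theta+iT_1)(P\,dt)+(T_2+iT_3)(\alpha_t)$, we obtain

$$\bar\partial_{A[t]}=g\big(\bar\partial+E(\alpha_X)+\alpha_\varphi E\big)g^{-1}. \tag{11}$$

The forms $\alpha_X,\alpha_\varphi$ are $\bar\partial$-closed, and $E(\mathcal J)\oplus\mathbb RE$ is abelian. Hence $\bar\partial_A^2=0$.

A simultaneous rotation of $I_a,\sigma_a,\sigma_a(y)$ about the third axis leaves $B$, $\eta$, $\Theta$ and (9) unchanged. So (10) and (11) hold, with another $g$, after any such rotation. This proves (a).

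(b) For $v=(0,1)$ the claim is immediate, because (9) has the form (3) with $A^{\mathfrak h}$ and $\psi$ independent of $\varphi$. Let $v=(p,0)$ and $T_a=T_a(v)$.

By (10) and (11), $\bar\partial_A(T_2+iT_3)=0$, that is, $\nabla T_3=I_1\nabla T_2$. Rotation through a right angle gives $\nabla T_3=-I_2\nabla T_1$. Together these are (2).

Again by (10), the curve $T_2\cos\gamma-T_1\sin\gamma+iT_3$ lies in $\mathcal O$. At $\gamma=0$ this gives $T_2=\nu\hat\sigma_2$ and $T_3=\nu\hat\sigma_3$, for some $\nu>0$ and some maximal-root triple $\hat\sigma_a$. The vector $T_1$ is tangent to $\mathcal O$ at that point. The tangent space is the sum of $\mathbb C\hat\sigma_1$ and the positive eigenspaces of $i\hat\sigma_1$, so its real elements are multiples of $\hat\sigma_1$. Elements of $\mathcal O$ are null, whence $T_1=\pm\nu\hat\sigma_1$.

Now $U(X^{-1/2})p=\kappa p'$, with $p'$ a primitive idempotent and $\kappa=\partial_v\ln N$. Therefore

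$$T_a=\kappa\big(\sigma_a(p')+\tau^{-1/2}e_a\eta(p')+\tau^{-1}\sigma_a\big).$$

Letting $\tau\to\infty$ shows by continuity that the sign is $+$. Taking norms gives $\nu=\kappa(1+\tau^{-1})=\partial_v\ln\tau$. So $T_a$ is a marking with function $\rho_v$.

The function $\tau$ is affine along $v$, so the segment $t+sv$ from $s=0$ to $s=\chi$ lies in $\Omega$. Along it, solve $\dot h=-\Theta(v)h$ in $G$ with $h(0)=1$. Put $\tilde g=h^{-1}g$ and $\tilde T_a=\mathrm{Ad}(h^{-1})T_a(v)$. Then (10) and its rotated form give

$$-\dot{\tilde g}\tilde g^{-1}=i\tilde T_1,\qquad \dot{\tilde T}_a=-[\tilde T_b,\tilde T_c].$$

By uniqueness for these ordinary differential equations,

$$\tilde T_a=\frac{\hat\sigma_a}{\rho_v+s},\qquad \tilde g(s)=\Big(\frac{\rho_v}{\rho_v+s}\Big)^{i\hat\sigma_1}g(t).$$

Substitute $g(t+\chi v)=h(\chi)\tilde g(\chi)$ in (11). The result is (6), conjugated by the real gauge transformation $h(\chi)$. This proves (b).

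(c) Primitive idempotents span $\mathcal J$. Near a point $x_0$ we may therefore write $t=t(x_0)+\sum\chi_iv_i$, with $v_i$ as in (b) and small harmonic $\chi_i$. Apply the transformations one at a time, starting from $A=0$. At each step $1+\chi_i/\rho_{v_i}$ is the ratio of the new $\tau$ to the old one, because $\tau$ is affine along $v_i$. Summing (5) gives (c). ∎

**4.** We now take the harmonic functions to be sums of poles.

Suppose that a positive function $f$ is smooth away from finitely many points $a$. Near each of them let it equal $|x-a|^{-2r_a}$ times a smooth positive function. Near infinity let it equal $|x|^{-2r_\infty}$ times a smooth positive function of $x/|x|^2$. Then

$$-\frac1{16\pi^2}\int_{\mathbb R^4\setminus\{a\}}\Delta\Delta\ln f=\sum r_a-r_\infty . \tag{12}$$

Indeed, multiplying $f$ by $\prod|x-a|^{2r_a}$ does not change the integrand, and the flux of $\nabla\Delta\ln|x|^2$ through a large sphere is $-16\pi^2$.

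By Uhlenbeck's theorem [16], a Yang–Mills field of finite action on a punctured ball extends smoothly after a gauge transformation. So a solution of finite action, smooth off finitely many points of $S^4$, is an instanton.

*1. An arbitrary simple algebra.*

Let $A^{\mathfrak h}$ be any instanton with algebra $\mathfrak h$, of charge $l$ in the normalization of $\mathfrak g$. Let $\psi\ne0$ solve the Dirac equation in (4) and be smooth as a spinor on $S^4$. Put

$$\rho(x)=\frac1{4\pi^2}\int\frac{|\psi(x')|^2\,d^4x'}{|x-x'|^2},\qquad \chi=\chi_\infty+\sum_{m=1}^n\frac{\mu_m}{|x-b_m|^2},$$

with distinct $b_m$, $\mu_m>0$ and $\chi_\infty\ge0$.

**Corollary.** *The field (3) is then a $G$-instanton of charge $l-1$. Its transform under $\mathcal B_\chi$ is an instanton of charge $l+n-1$ if $\chi_\infty=0$, and of charge $l+n$ if $\chi_\infty>0$.*

*Proof.* By conformal covariance, $|x|^6|\psi|^2$ is smooth in $x/|x|^2$. The Kelvin transform shows that $|x|^2\rho$ is smooth and positive at infinity. Apply Theorem 1 and (12). ∎

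Thus each pole adds one instanton, of arbitrary position and size.

*2. The exceptional algebras.*

In (9) take

$$X=1+\sum_{i=1}^l\frac{\lambda_ip_i}{|x-a_i|^2},\qquad \varphi=c+\sum_{m=1}^n\frac{\mu_m}{|x-b_m|^2}. \tag{13}$$

Here $l\ge1$, all poles are distinct, $\lambda_i,\mu_m>0$ and $c\ge1$. For $F_4,E_6,E_7,E_8$ the $p_i$ are arbitrary primitive idempotents, and we set $r=1$. For $G_2$ every $p_i$ is $1$, and we set $r=3$. The parameters are subject to no equations.

**Theorem 3.** *Formulas (9) and (13) define an instanton of charge $rl+n$ if $c>1$, and of charge $rl+n-1$ if $c=1$.*

*Suppose $l\ge4$, or $l\ge1$ in the case of $G_2$. Then for every $n\ge0$, and in each of the families $c=1$ and $c>1$, the instanton is irreducible for an open dense set of parameters.*

*Proof.* Since $N>1$, we have $\tau>0$. For positive definite $Y$, the polynomial $\det(Y+sp_i)$ has degree $r$ in $s$ and positive leading coefficient. So (12) applies to $\tau$, with $r_{a_i}=r$ and $r_{b_m}=1$. At infinity, $r_\infty=0$ for $c>1$ and $r_\infty=1$ for $c=1$. Theorem 2(c) gives the first assertion.

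The holonomy algebra of an analytic connection at $x_0$ is spanned by the curvature and its covariant derivatives at $x_0$ [17]. That finitely many of these span $\mathfrak g$ is the non-vanishing of a determinant, which is analytic in the parameters. It remains analytic when some $\lambda_i$ or $\mu_m$ vanish, as long as $\tau(x_0)>0$. The parameter spaces are connected. It therefore suffices to find one irreducible example with $c=1$, $n=0$ and the least value of $l$.

a) *The group $G_2$.* Take $X=1+\lambda/|x|^2$, so that $k=2$. The term $\sum I_a\sigma_a(u)$ in (9) is the basic instanton of $\mathfrak s'$. It is $O(|x|^{-1})$, and its curvature spans $\mathfrak s'$ uniformly as $x\to0$. The other terms are $O(|x|^2)$ with derivatives $O(|x|)$, so they change the curvature by $O(|x|)$.

The holonomy algebras at different points are conjugate, and $G_2$ is compact. Hence one of the conjugates contains $\mathfrak s'$.

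The complement of $\mathfrak s\oplus\mathfrak s'$ in $\mathfrak g_2$ is an irreducible real $\mathfrak s'$-module, and it generates $\mathfrak g_2$. So a proper holonomy algebra would lie in $\mathfrak s\oplus\mathfrak s'$, with a non-flat $\mathfrak s'$-component. Since $|\sigma_a(1)|^2=3$, this would force $k\ge3$, a contradiction.

b) *The other groups: choice of idempotents.* Let $l=4$ and $\mathcal U=\mathrm{span}(p_i-p_1)\subset\mathcal J_0$. We require that

1. $y_1=p_2+p_3-2p_1$ is invertible;
2. some element of $\mathcal U$ has eigenvalues with distinct nonzero absolute values;
3. $1,p_1,\dots,p_4$ generate $\mathcal J$.

Each condition is Zariski open on the connected manifold of quadruples. So it is enough to satisfy them separately. The first two hold when $p_1,p_2,p_3$ form a frame.

For the third, take the projectors onto $(1,0,0)$, $(1,1,0)$, $(1,z_1,z_2)$ and $(1,z_3,1)$, where $z_1,z_2,z_3$ generate $\mathbb K$. Peirce decomposition shows that the generated subalgebra contains the standard frame. It then contains each off-diagonal entry of these projectors separately. Hence it consists of all Hermitian matrices over a subalgebra of $\mathbb K$ containing $z_1,z_2,z_3$, and so it is $\mathcal J$.

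Fix such $p_i$. Take $(a_1,a_2,a_3,a_4)=(0,1,-1,e_1)$ and all $\lambda_i=\delta^2$. We show that the instanton is irreducible for small $\delta>0$.

c) *First order in $\delta$.* Let $f_i=|x-a_i|^{-2}$ and $f=\sum f_i$, and regard gradients as quaternions. Near $x_0$, (9) expands as $A_0+\delta A_1+O(\delta^2)$, where

$$A_0=\sum I_a\,d\ln f\;\sigma_a,\qquad A_1=f^{-1/2}\,dx\sum_i\overline{\nabla f_i}\;\eta(p_i).$$

By Theorem 1 and (12), $A_0$ is an $SU(2)$-instanton of charge $3$. Its holonomy algebra is $\mathfrak s$, because abelian instantons on $S^4$ are flat.

Regard $A_0+A_1$ as a connection for $\mathfrak s\ltimes\mathfrak m$, with $\mathfrak m$ abelian. Its holonomy algebra $\mathfrak l$ projects onto $\mathfrak s$, so $\mathfrak m_0=\mathfrak l\cap\mathfrak m$ is a quaternionic subspace. The curvature derivatives of this connection are the terms of order $1$ and $\delta$ in those of $A$. Consequently the holonomy algebra of $A$ contains elements converging, as $\delta\to0$, to a basis of $\mathfrak s\oplus\mathfrak m_0$. For the basis of $\mathfrak m_0$ one divides by $\delta$. Generating $\mathfrak g$ is an open condition, so it suffices to prove that $\mathfrak s\oplus\mathfrak m_0$ generates $\mathfrak g$.

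Let $\ell:\mathfrak m\to\mathbb H$ be left $\mathbb H$-linear and vanish on $\mathfrak m_0$. Put $q_i=\ell\eta(p_i)$. The image of $\mathfrak l$ in $\mathfrak s\ltimes\mathbb H$ is isomorphic to $\mathfrak s$, so by Whitehead's lemma it fixes a point of the affine space $\mathbb H$. Parallel transport of this point gives a local function $\xi$ with $\ell(A_1)=d\xi+A_0\xi$. Setting $\xi=f^{1/2}h$, we get

$$f\,dh=dx\sum_i\overline{\nabla f_i}\,\big(q_i-\tfrac12h\big). \tag{14}$$

In particular $\partial_ah=e_a\partial_0h$. Equality of mixed derivatives gives $(e_1e_2-e_2e_1)\partial_0^2h=0$, and so $h=xq+q'$ with constant $q,q'$. Now (14) is an identity of rational functions. Its third-order singularity at $a_i$ must cancel, so $q_i=\frac12(a_iq+q')$. As $\ell$ was arbitrary,

$$\sum s_i\eta(p_i)\in\mathfrak m_0\quad\text{whenever}\quad s_i\in\mathbb H,\ \ \sum s_i=\sum s_ia_i=0 .$$

For our points this gives

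$$\eta(y_1)\in\mathfrak m_0,\qquad \eta(p_4-p_1)-e_1\eta(p_2-p_1)\in\mathfrak m_0 . \tag{15}$$

d) *Generation.* Let $\mathfrak k$ be generated by $\mathfrak s\oplus\mathfrak m_0$. Let $\mathcal J'$ be the set of $z$ with $\sigma_a(z)\in\mathfrak k$ for all $a$. It is a Jordan subalgebra.

On $\mathcal J_0$, equivariance gives $\eta(y)=\eta_*\otimes y$. Here $\eta_*\neq0$ lies in the real part $\mathbb R^4$ of $\mathbb C^2\otimes\mathbb C^2$. Thus $\mathbb H\eta(y)=\mathbb R^4\otimes y$. We claim that for $y\in\mathcal J_0$

$$\mathbb R^4\otimes y\subset\mathfrak k\quad\Longrightarrow\quad y^\#:=y^2-\tfrac12\mathrm{tr}(y^2)\,1\in\mathcal J' . \tag{16}$$

Write $y=\sum d_ic_i$ in a frame, so that $y^\#=d_2d_3c_1+d_1d_3c_2+d_1d_2c_3$. The space $\mathbb R^4\otimes y$ is $\mathfrak s'$-invariant. Rotating $B$ in (7) to a multiple of $\uparrow\downarrow+\downarrow\uparrow$ shows that its complexification contains $\uparrow\otimes v$ and $\downarrow\otimes v$, where

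$$v=d_1\downarrow\uparrow\uparrow+d_2\uparrow\downarrow\uparrow+d_3\uparrow\uparrow\downarrow .$$

Their bracket lies in the $\mathfrak{so}(8)$ of the frame and has $j(1)$-weight $1$. It is therefore a combination of the $E(c_i)$. By invariance of the form, the coefficient of $E(c_1)$ is proportional to the symplectic product of $\bar E(c_1)v$ with $v$, hence to $d_2d_3$. The same holds cyclically, with the same nonzero constant. So the bracket is a nonzero constant times $E(y^\#)$. The span of all brackets of $\mathbb R^4\otimes y$ is real and $\mathfrak s'$-invariant, which proves (16).

By (15) and (16), $\mathcal J'$ contains the invertible element $y_1^\#$, and hence contains $1$. Thus $\mathfrak k\supset\mathfrak s\oplus\mathfrak s'$. This algebra acts absolutely irreducibly on $\mathbb R^4$, so $\mathfrak k\cap(\mathbb R^4\otimes\mathcal J_0)=\mathbb R^4\otimes\mathcal U'$ for some subspace $\mathcal U'$. Since $\eta_*$ and $e_1\eta_*$ are independent, (15) gives $\mathcal U\subset\mathcal U'$.

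By (16), $y^2\in\mathcal J'$ for all $y\in\mathcal U$. An element as in condition 2 is a polynomial in its square, and such elements form a nonempty open subset of $\mathcal U$. Hence $\mathcal U\subset\mathcal J'$.

It follows that $p_i=p_i'+z$, where $p_i'\in\mathcal J'$ and $z\perp\mathcal J'$ is independent of $i$. Multiplication by $\mathcal J'$ preserves $\mathcal J'^\perp$. So the component of $p_i^2=p_i$ in $\mathcal J'^\perp$ is $2p_i'\circ z+(z^2)^\perp=z$. Subtracting these equations gives $\mathcal U\circ z=0$.

For $y$ as in condition 2, the eigenvalues $\frac12(d_i+d_{i'})$ of $L_y$ are nonzero. Therefore $z=0$, and condition 3 gives $\mathcal J'=\mathcal J$. Then $\mathfrak k$ contains $\mathfrak s\oplus\mathfrak h$ and a nonzero vector of the irreducible module $\mathfrak m$. Hence $\mathfrak k=\mathfrak g$. ∎

The least irreducible charges are attained by the solutions with densities

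$$|F|^2=-\Delta\Delta\ln\big(3|x|^4+3\lambda|x|^2+\lambda^2\big)\qquad(G_2,\ k=2),$$

$$|F|^2=-\Delta\Delta\ln\Big[\det\Big(1+\sum_{i=1}^4\frac{\lambda_ip_i}{|x-a_i|^2}\Big)-1\Big]\qquad(F_4,E_6,E_7,E_8,\ k=3).$$

The first solution is $SU(2)$-invariant, so it belongs to the class described through Nahm's equations in [8]. Every higher charge is reached by adding poles to $\varphi$.

**5.** The main result is formula (9), together with Theorems 2 and 3. The maximal-root transformation was integrated in [1] for complex $A_1$ fields. Its real version is integrated here for all five exceptional algebras, and the iterates include smooth irreducible instantons in every admissible charge. Theorem 1 and its corollary hold for every compact simple group.

The transformation acts on marked solutions, and we do not claim that every solution has a marking. Nor does (13) give all instantons. For $E_8$ each pole of $X$ carries $21$ parameters, whereas the moduli space has dimension $120k-248$ [6]. A complete explicit description of the exceptional instantons remains open.

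## References

1. A. N. Leznov, *Bäcklund transformation for integrable systems*, hep-th/9404032.
2. Ch. Devchand and A. N. Leznov, *Bäcklund transformation for supersymmetric self-dual theories for semisimple gauge groups and a hierarchy of $A_1$ solutions*, hep-th/9301098.
3. A. N. Leznov, *Discrete and Backlund (!) transformations of SDYM system*, math-ph/0504004.
4. S. Li, *Darboux transformation for the ASDYM equations: Solitons and instantons*, arXiv:2611.30433.
5. M. F. Atiyah, N. J. Hitchin, V. G. Drinfeld and Yu. I. Manin, Phys. Lett. A **65** (1978), 185.
6. M. F. Atiyah, N. J. Hitchin and I. M. Singer, Proc. Roy. Soc. London A **362** (1978), 425.
7. A. N. Leznov and M. V. Saveliev, Commun. Math. Phys. **74** (1980), 111.
8. P. B. Kronheimer, J. Differential Geom. **32** (1990), 473.
9. E. Corrigan and D. B. Fairlie, Phys. Lett. B **67** (1977), 69; R. Jackiw, C. Nohl and C. Rebbi, Phys. Rev. D **15** (1977), 1642.
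10. T. A. Ivanova and A. D. Popov, Lett. Math. Phys. **23** (1991), 29.
11. M. Eto, T. Fujimori, M. Nitta and K. Ohashi, *All exact solutions of non-Abelian vortices from Yang–Mills instantons*, arXiv:1207.5143.
12. H. Osborn, Ann. Phys. **135** (1981), 373.
13. J. A. Wolf, J. Math. Mech. **14** (1965), 1033.
14. J. Tits, Indag. Math. **24** (1962), 530, and **28** (1966), 223; H. Freudenthal, Adv. Math. **1** (1964), 145; J. M. Landsberg and L. Manivel, Adv. Math. **171** (2002), 59.
15. J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford, 1994.
16. K. Uhlenbeck, Commun. Math. Phys. **83** (1982), 11.
17. S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963, Ch. II, §§9–10.
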